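# A Short Proof of Rieffel's Characterization of Proper Actions on Locally Compact Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel defined proper actions of locally compact groups on $C^*$-algebras by the strict convergence of integrals over the group. He proved that for commutative algebras this gives the usual proper actions on spaces. We obtain his theorem directly from the definition, by estimating one integral over a translate of a fixed neighborhood of the identity. No information about orbits, stability subgroups or the orbit space is needed, nor any theory of weights or hereditary cones. The group and the space are arbitrary locally compact ones.

&nbsp;

Several notions of properness are now in use for actions of groups on $C^*$-algebras. See [Rf1, E, Rf2, Me, BE, KLQ]. The first test for any of them is the commutative case. For the intrinsic definition of [Rf2], which grew out of Exel's work [E], this test is the content of theorem 4.7 of [Rf2]: an action on $C_\infty(M)$ is proper exactly when the underlying action on the space $M$ is proper. Our purpose is to give a simpler proof of this theorem.

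The difficulty lies in passing from the algebra to the space. In [Rf2] this is done in stages. The cone of proper elements is shown to be hereditary (lemma 2.7), so that every function of compact support is proper. Next, orbits are shown to be closed and stability subgroups to be compact (proposition 1.17, which uses proposition 1.8). Then the orbit space is shown to be Hausdorff. Finally, all this is used in an argument with subnets, which produces a discontinuous orbit integral if the action on $M$ is not proper.

We will see that all of these stages can be dispensed with. Strict convergence is uniform on each compact set $K$, so the part of the group far from the identity contributes uniformly little to orbit integrals at points of $K$. But for a suitably chosen integrand, each group element which moves some point of $K$ into $K$ forces a contribution of a fixed size from its own vicinity. Such elements therefore can not be far from the identity. The device of thickening a group element to a set of fixed measure is already in proposition 1.17 of [Rf2], where it is used along one orbit at a time. Our contribution is to apply it on all of $K$ at once, which gives properness itself.

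The closest later work known to us is that of Kaliszewski, Landstad and Quigg [KLQ]. Their proposition 3.3 says that an action on $M$ is proper exactly when the functions $x\mapsto\alpha_x(a)b$ vanish at infinity for all $a,b\in C_\infty(M)$. In their section 5, where they also mention the definition of [Rf2], they deduce this vanishing from properness in the older sense of [Rf1]. That older notion requires the functions to be integrable *in norm* for a dense set of $a$ and $b$, and for general algebras it is strictly stronger than the notion of [Rf2] (see [Me] and section 2 of [BE]). The principle behind such a deduction is that a uniformly continuous integrable function vanishes at infinity. Our proof of the theorem needs neither norm-integrability nor this principle, and does not pass through the functions $x\mapsto \alpha_x(a)b$.

Section 1 recalls the definitions. Section 2 contains the entire proof. In section 3, which is not needed for the theorem, we give two further uses of the same estimate.

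## 1. Proper Actions

Let $G$ be a locally compact group with a left Haar measure $dx$. We write $|E|$ for the measure of a set $E$, and $\chi_E$ for its characteristic function. Let $\mathcal B$ be the set of measurable functions $\lambda: G\to[0,1]$ of compact support, directed by the usual order. Given a strongly continuous action $\alpha$ of $G$ on a $C^*$-algebra $A$, set
$$
p_\lambda(a)=\int_G\lambda(x)\,\alpha_x(a)\,dx \qquad (a\in A,\ \lambda\in\mathcal B).
$$
For $a\in A^+$ the net $\{p_\lambda(a)\}$ is increasing. The following combines definitions 4.1 and 4.5 of [Rf2].

**1.1 Definition.** An element $a\in A^+$ is *$\alpha$-proper* if $\{p_\lambda(a)\}$ converges in the strict topology of the multiplier algebra of $A$. The action $\alpha$ is *proper* if the linear span of the $\alpha$-proper elements is dense in $A$.

(In [Me, BE] such actions are called "square-integrable" or "integrable". In [Rf2] the word "integrable" denotes a weaker property.) Clearly a linear combination of $\alpha$-proper elements with non-negative coefficients is $\alpha$-proper.

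Now let $G$ act continuously on a locally compact Hausdorff space $M$. Let $A=C_\infty(M)$ be the algebra of continuous functions vanishing at infinity, with $(\alpha_xf)(m)=f(x^{-1}m)$. Then
$$
(p_\lambda f)(m)=\int_G\lambda(x)\,f(x^{-1}m)\,dx .
$$
The multiplier algebra of $A$ is $C_b(M)$, and $p_\lambda f\to F$ strictly means that $\|h(F-p_\lambda f)\|_\infty\to0$ for every $h\in A$. By taking $h$ equal to $1$ on a given compact set, we see that *strict convergence implies uniform convergence on compact sets*.

For compact $K\subseteq M$ we write, as in [Pl],
$$
((K,K))=\{x\in G: xK\cap K\ne\emptyset\}.
$$

**1.2 Definition.** The action on $M$ is *proper* if $((K,K))$ is precompact for every compact $K\subseteq M$.

This is the familiar restatement of the condition that $(m,x)\mapsto(m,xm)$ be a proper map from $M\times G$ to $M\times M$. Indeed, the preimage of $K\times K$ is a closed subset of $K\times G$ whose projection to $G$ is $((K,K))$, and every compact subset of $M\times M$ lies in some $K\times K$.

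## 2. The Commutative Case

Throughout this section $A=C_\infty(M)$, and $V$ is a fixed compact neighborhood of the identity of $G$. Thus $0<|V|<\infty$.

**2.1 Key Lemma.** *Let $K\subseteq M$ be compact, and let $f\in A^+$ satisfy $f\ge1$ on $V^{-1}K$. If $\{p_\lambda f\}$ converges uniformly on $K$, then $((K,K))$ is precompact.*

*Proof.* Let $F$ be the limit on $K$. Choose $\lambda\in\mathcal B$ such that $F-p_\lambda f<|V|$ on $K$, and let $C$ be a compact set outside which $\lambda$ vanishes.

Let $x\in((K,K))$, and pick $m\in K$ with $x^{-1}m\in K$. If $xV$ were disjoint from $C$, then $\lambda+\chi_{xV}$ would be in $\mathcal B$. Since the net increases to $F$, we would have
$$
F(m)-(p_\lambda f)(m)\ \ge\ \int_{xV}f(y^{-1}m)\,dy\ =\ \int_V f(v^{-1}x^{-1}m)\,dv\ \ge\ |V|,
$$
contrary to the choice of $\lambda$. So $xV$ meets $C$. Thus $((K,K))$ is contained in the compact set $CV^{-1}$. $\square$

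**2.2 Theorem** (Rieffel, theorem 4.7 of [Rf2]). *Let a locally compact group $G$ act continuously on a locally compact Hausdorff space $M$. The corresponding action $\alpha$ on $C_\infty(M)$ is proper if and only if the action on $M$ is proper.*

*Proof.* Suppose that $\alpha$ is proper, and let $K\subseteq M$ be compact. Take a function in $A$ which equals $2$ on the compact set $V^{-1}K$, and approximate it within $1$ by a finite sum $\sum c_jf_j$, where each $f_j\in A^+$ is $\alpha$-proper and $c_j\in\mathbb C$. Then $f=\sum|c_j|f_j$ is $\alpha$-proper, and $f\ge|\sum c_jf_j|\ge1$ on $V^{-1}K$. The net $\{p_\lambda f\}$ converges strictly, hence uniformly on $K$. By Lemma 2.1, $((K,K))$ is precompact.

The converse is standard, and we include its proof for completeness. Suppose that the action on $M$ is proper. Since $C_c(M)^+$ spans a dense subspace of $A$, it suffices to show that every $f\in C_c(M)^+$ is $\alpha$-proper. Let $S$ be the support of $f$, and set
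$$
F(m)=\int_G f(x^{-1}m)\,dx .
$$
Given a compact $K\subseteq M$, let $D$ be the compact closure of $((K\cup S,K\cup S))$. For $m\in K$ the integrand vanishes outside $D$, so
$$
p_\lambda f=F\ \text{ on } K \quad\text{whenever } \lambda\ge\chi_D. \tag{2.3}
$$
As $M$ is locally compact, this shows that $F$ is finite and continuous. By the left invariance of Haar measure $F$ is constant on orbits, and it vanishes on the orbits which miss $S$. Hence $F$ is bounded by its supremum on $S$, and $F\in C_b(M)$.

Now let $h\in A$ and $\varepsilon>0$, and apply (2.3) to $K=\{m:|h(m)|\ge\varepsilon\}$. Since $0\le p_\lambda f\le F$, we obtain $\|h(F-p_\lambda f)\|_\infty\le\varepsilon\|F\|_\infty$ for all $\lambda\ge\chi_D$. Thus $p_\lambda f\to F$ strictly. $\square$

We remark that uniformity on $K$ can not be dropped from Lemma 2.1. In the example of Green [G], as analyzed in example 1.18 and before theorem 4.7 of [Rf2], the nets $\{p_\lambda f\}$ are bounded for $f\in C_c(M)^+$, and so converge pointwise, yet the action is not proper.

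## 3. Two Further Consequences

The proof in [Rf2] locates the failure of properness in the discontinuity of an orbit integral. This information too is contained in Lemma 2.1.

**3.1 Corollary.** *The action on $M$ is proper if and only if $F(m)=\int_G f(x^{-1}m)\,dx$ is finite and continuous on $M$ for every $f\in C_c(M)^+$.*

*Proof.* Necessity was shown in the proof of Theorem 2.2. For sufficiency, let $K$ be compact, and choose $f\in C_c(M)^+$ with $f\ge1$ on $V^{-1}K$. By the regularity of Haar measure, the continuous functions $p_\lambda f$ increase pointwise to $F$. By Dini's theorem the convergence is uniform on $K$, so Lemma 2.1 applies. $\square$

If we let $V$ shrink, the estimate also says something about non-commutative algebras. The conclusion below is the property called "s-properness" in [KLQ], and the proposition should be compared with section 5 of that paper. The averaging in the proof is the one used to prove Barbălat's lemma, as in [FW].

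**3.2 Proposition.** *Let $\alpha$ be a proper action of $G$ on any $C^*$-algebra $A$. Then $x\mapsto\|b\,\alpha_x(a)\|$ vanishes at infinity for all $a,b\in A$.*

*Proof.* Fix $b$, and let $N$ be the set of $a\in A$ for which the conclusion holds. Since $\|b\,\alpha_x(a)\|\le\|b\|\,\|a\|$, the set $N$ is a closed subspace. So it suffices to show that $N$ contains each $\alpha$-proper $a\in A^+$.

Let $V$ be any compact neighborhood of the identity, and set $a_V=p_{\chi_V}(a)$. Then $\alpha_x(a_V)=p_{\chi_{xV}}(a)$. The net $\{b\,p_\lambda(a)\}$ is norm-Cauchy, so for $\varepsilon>0$ there is a $\lambda\in\mathcal B$ such that $\|b\,p_\mu(a)-b\,p_\lambda(a)\|<\varepsilon$ for all $\mu\ge\lambda$ in $\mathcal B$. Let $C$ be a compact set outside which $\lambda$ vanishes. For $x\notin CV^{-1}$ we can take $\mu=\lambda+\chi_{xV}$, and we obtain $\|b\,\alpha_x(a_V)\|<\varepsilon$. Thus $a_V\in N$. By strong continuity $|V|^{-1}a_V\to a$ as $V$ shrinks, and so $a\in N$. $\square$
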